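\documentclass[12pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Cayley's formula and the $2$-torsion of determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the determinantal $2$-dimensional hypertree on $n$ vertices. M\'esz\'aros showed that the tail of $\dim H_1(T_n,\mathbb{F}_2)$ is too heavy for the $2$-torsion of $H_1(T_n,\mathbb{Z})$ to have a Cohen--Lenstra limit. We give a short proof of his theorem, with better constants: if $h\ge 1$ is fixed and $n$ is large, then
\[\mathbb{P}(\dim H_1(T_n,\mathbb{F}_2)\ge h)\ge \frac{e^{-50h}}{(15h+9)^{5h}}.\]
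We work with the triangles missing from $T_n$. This replaces the spectral analysis of the original proof by a count of labelled trees.
\end{abstract}

\section{Introduction}

A \emph{hypertree} on $[n]=\{1,\dots,n\}$ is a $2$-dimensional simplicial complex $S$ that contains all $\binom n2$ edges and exactly $\binom{n-1}{2}$ triangles, and for which $H_1(S,\mathbb{Z})$ is finite. By a theorem of Kalai \cite{Kalai}, the weights
\begin{equation}\label{measure}
\mathbb{P}(T_n=S)=|H_1(S,\mathbb{Z})|^2\, n^{-\binom{n-2}{2}}
\end{equation}
add up to one. The random complex $T_n$ is the \emph{determinantal hypertree}. The following prediction was made about its homology.

\begin{conjecture}[Kahle and Newman \cite{KN}]\label{conj}
For every prime $p$ and every finite abelian $p$-group $\Gamma$, the probability that the Sylow $p$-subgroup of $H_1(T_n,\mathbb{Z})$ is isomorphic to $\Gamma$ tends to $|\Aut(\Gamma)|^{-1}\prod_{j\ge1}(1-p^{-j})$.
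\end{conjecture}

These limits form the \emph{Cohen--Lenstra distribution}. The law of the rank under this distribution is given in \cite[Theorem 6.3]{CL}, and for $p=2$ the conjecture would yield
\begin{equation}\label{rank}
\lim_{n\to\infty}\mathbb{P}(\dim H_1(T_n,\mathbb{F}_2)=k)=2^{-k^2}\prod_{j=1}^{k}(1-2^{-j})^{-2}\prod_{j=1}^{\infty}(1-2^{-j}).
\end{equation}
M\'esz\'aros \cite{M24} refuted this by proving the next theorem, with the second of the two bounds. Our aim is to give a simpler proof.

\begin{theorem}\label{main}
Fix an integer $h\ge1$. If $n$ is sufficiently large, then
\[\mathbb{P}(\dim H_1(T_n,\mathbb{F}_2)\ge h)\ge \frac{e^{-50h}}{(15h+9)^{5h}}\ge\frac{e^{-200h}}{(100h)^{5h}}.\]
Consequently, \eqref{rank} fails for some $k$, and Conjecture~\ref{conj} fails for $p=2$.
\end{theorem}

As in \cite{M24}, we look for a cocycle supported on $h$ disjoint pentagons. Let $\mathcal{V}_n$ be the set of arrays $v=(v_{i,j})$ of $5h$ distinct vertices, indexed by $i\in[h]$ and $j\in\mathbb{Z}/5\mathbb{Z}$. Let $G_v$ be the graph on $[n]$ with edges $v_{i,j}v_{i,j+1}$, and let $F_k(v)$ be the set of triangles having exactly $k$ edges in $G_v$. Thus $F_3(v)$ is empty, and $F_2(v)$ consists of the $5h$ triangles $\{v_{i,j-1},v_{i,j},v_{i,j+1}\}$. Let $A_v$ be the event that $T_n$ contains no triangle of $F_1(v)$, and put
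\[X_n=\sum_{v\in\mathcal{V}_n}\mathbf{1}_{A_v}.\]

\begin{theorem}\label{moments}
If $n$ is sufficiently large, then
\[\mathbb{E}X_n\ge e^{-25h}\qquad\text{and}\qquad \mathbb{E}X_n^2\le (15h+9)^{5h}.\]
\end{theorem}

Each event $A_v$ forces $\dim H_1(T_n,\mathbb{F}_2)\ge h$ (Lemma~\ref{cocycles}), so Theorem~\ref{main} will follow from the Cauchy--Schwarz inequality in Section~\ref{secfinish}.

\subsection{Background and discussion}

The Cohen--Lenstra distribution was introduced as a model for class groups \cite{CL}. It governs the cokernels of many random integer matrices \cite{Wood}, and Kahle, Lutz, Newman and Parsons \cite{KLNP} observed it experimentally in the homology of random complexes. A recent preprint of Jung \cite{Jung} proves Conjecture~\ref{conj} for all odd primes.

The pentagons, the use of the second moment method and the content of Lemma~\ref{cocycles} are all taken from \cite{M24}. Later, M\'esz\'aros \cite{M26} determined which connected graphs support a cocycle with probability bounded away from zero. Applied to $h$ pentagons, Theorem~2 of \cite{M26} gives the lower bound $e^{-160h}(15h+9)^{-5h}$. Its denominator is the same as ours, and we claim no novelty for the second moment estimate.

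Our contribution is the lower bound on $\mathbb{P}(A_v)$, which is the hard step of \cite{M24}. There the boundary matrix is put in block triangular form, and the probability is reduced to a Gram determinant indexed by edges. The eigenvalues of this matrix are then located using rank computations, a colouring argument for an operator norm, and the Courant--Fischer theorem.

We use instead the standard fact that the complement of a determinantal process is determinantal \cite{Lyons03}. For $T_n$, the kernel of the complement comes from the boundary map of the \emph{tetrahedra}. Hence $\mathbb{P}(A_v)$ is, up to a power of $n$, a sum of squares of integers indexed by sets of tetrahedra, and it is enough to exhibit many nonzero terms. We build them from labelled trees and count them by Cayley's formula. No eigenvalue has to be estimated. The terms we use are modelled on the unbalanced unicyclic subgraphs in the matrix-tree theorem for signed graphs \cite{Zas}, although that theorem is not needed.

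\section{Preliminaries}

Let $J_2$ (edges by triangles) and $J_3$ (triangles by tetrahedra) be the boundary matrices of the full simplex on $[n]$. We write $M[A,B]$ for the submatrix of $M$ with rows $A$ and columns $B$, and we identify a hypertree with its set of triangles. Recall the standard identities
\begin{equation}\label{hodge}
J_2J_3=0,\qquad J_2^TJ_2+J_3J_3^T=nI.
\end{equation}
(In the second, each diagonal entry is $3+(n-3)$. An off-diagonal entry receives contributions only when the two triangles share an edge, and the two contributions cancel by the first identity.) They give $J_2J_2^TJ_2=nJ_2$, so $K=\frac1nJ_2^TJ_2$ is the orthogonal projection onto the row space of $J_2$. The measure \eqref{measure} is the determinantal measure of this projection; see \cite[Proposition 3.1]{Lyons09} or \cite[Section 2]{KN}. That is, for every set $F$ of triangles,
\begin{equation}\label{kernel}
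\mathbb{P}(F\subset T_n)=\det K[F,F].
\end{equation}

\begin{lemma}\label{bounds}
Let $F$ be a set of triangles, and let $N(F)$ be the number of sets $R$ of $|F|$ tetrahedra for which $J_3[F,R]$ is nonsingular. Then
\[\mathbb{P}(F\subset T_n)\le (3/n)^{|F|}\qquad\text{and}\qquad \mathbb{P}(F\cap T_n=\emptyset)\ge N(F)\,n^{-|F|}.\]
\end{lemma}
\begin{proof}
The first bound is Hadamard's inequality, as $K$ is positive semidefinite with diagonal entries $3/n$. By \eqref{hodge} we have $I-K=\frac1nJ_3J_3^T$. So inclusion--exclusion and the Cauchy--Binet formula give
\begin{align*}
\mathbb{P}(F\cap T_n=\emptyset)&=\sum_{F'\subset F}(-1)^{|F'|}\det K[F',F']=\det\big((I-K)[F,F]\big)\\
&=n^{-|F|}\sum_{|R|=|F|}\big(\det J_3[F,R]\big)^2.
\end{align*}
Every nonzero term of the last sum is at least $1$.
\end{proof}

\begin{lemma}\label{cocycles}
Let $n>5h$ and $v\in\mathcal{V}_n$. If a hypertree $S$ contains no triangle of $F_1(v)$, then $\dim H_1(S,\mathbb{F}_2)\ge h$ and $F_2(v)\subset S$.
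\end{lemma}
\begin{proof}
Over a field $\mathbb{F}$, let $Z$ be the space of $1$-cocycles of $S$ supported on $G_v$. It embeds in $H^1(S,\mathbb{F})$: if a coboundary $\delta\phi$ vanishes on all edges at an isolated vertex of $G_v$, then $\phi$ is constant. In the $5h$ coordinates $f_{i,j}=f(v_{i,j},v_{i,j+1})$, the space $Z$ is defined by the equations $f_{i,j-1}+f_{i,j}=0$, one for each triangle of $F_2(v)$ that lies in $S$.

Over $\mathbb{F}_2$, every array $(f_{i,j})$ that depends only on $i$ is a solution. Hence $\dim H_1(S,\mathbb{F}_2)=\dim H^1(S,\mathbb{F}_2)\ge h$. Over $\mathbb{Q}$ we have $H^1(S,\mathbb{Q})=0$, so $Z=0$ and all $5h$ equations must be present.
\end{proof}

\section{First moment}

\begin{lemma}\label{first}
If $n\ge 20h+4$, then for every $v\in\mathcal{V}_n$,
\[\mathbb{P}(A_v)\ge\left(\frac{(n-4)^{n-6}(n-5)}{2\,n^{n-4}}\right)^{5h}.\]
\end{lemma}
\begin{proof}
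Write $G=G_v$ and $F=F_1(v)$. For an edge $ab$ of $G$, let $W_{ab}$ be the set of vertices $x$ with $\{a,b,x\}\in F$. It contains all vertices except $a$, $b$ and their two other neighbours in $G$. So $|W_{ab}|=n-4$ and $|F|=5h(n-4)$. We form a set $R$ of tetrahedra as follows.
\begin{enumerate}[(a)]
\item For each of the $5h$ edges $ab$ of $G$, choose a tree with vertex set $W_{ab}$ that has no edge in $G$. For every edge $xy$ of this tree, put $\{a,b,x,y\}$ in $R$.
\item For each of the $5h$ paths $abc$ of $G$, choose a vertex $x$ outside the pentagon containing the path, and put $\{a,b,c,x\}$ in $R$.
\end{enumerate}
The only edge of $G$ in a tetrahedron of type (a) is $ab$, and the only ones in a tetrahedron of type (b) are $ab$ and $bc$. Therefore these tetrahedra are distinct, $R$ determines all the choices, and $|R|=5h(n-5)+5h=|F|$.

We claim that $J_3[F,R]$ is nonsingular. Equivalently, a real $2$-cochain $g$ supported on $F$ is zero if its coboundary vanishes on $R$. Each tetrahedron of $R$ has just two faces in $F$, and the equation $\delta g=0$ on it reads
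\begin{align*}
g(a,b,y)-g(a,b,x)&=0\qquad\text{for type (a)},\\
g(b,c,x)+g(a,b,x)&=0\qquad\text{for type (b)}.
\end{align*}
Since trees are connected, the equations of type (a) show that $g(v_{i,j},v_{i,j+1},x)$ takes a single value $\gamma_{i,j}$ as $x$ ranges over $W_{v_{i,j}v_{i,j+1}}$. The equations of type (b) then say that $\gamma_{i,j}=-\gamma_{i,j-1}$. Going once around the pentagon gives $\gamma_{i,j}=(-1)^5\gamma_{i,j}$. Thus $g=0$, as claimed.

It remains to count the choices. By Cayley's formula there are $(n-4)^{n-6}$ trees on $W_{ab}$. By symmetry, a given pair of vertices is an edge in a fraction $2/(n-4)$ of them. So the fraction having an edge in $G$ is at most $10h/(n-4)\le 1/2$. Each vertex in (b) can be chosen in $n-5$ ways. Hence
\[N(F)\ge\left(\tfrac12(n-4)^{n-6}(n-5)\right)^{5h},\]
and Lemma~\ref{bounds} completes the proof.
\end{proof}

The fraction in Lemma~\ref{first} equals $\frac1{2n}(1-\frac4n)^{n-6}(1-\frac5n)$, and $|\mathcal{V}_n|/n^{5h}\to1$. Therefore
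\[\liminf_{n\to\infty}\mathbb{E}X_n\ge (e^{-4}/2)^{5h}>e^{-25h},\]
which proves the first half of Theorem~\ref{moments}.

\section{Second moment}

Let $n>5h$. For $v,w\in\mathcal{V}_n$, let $k(v,w)$ be the number of entries of $w$ that do not occur in $v$. Each such entry $w_{i,j}$ gives its own triangle $\{w_{i,j-1},w_{i,j},w_{i,j+1}\}$ in $F_2(w)\setminus F_2(v)$. By Lemmas~\ref{cocycles} and~\ref{bounds},
\[\mathbb{P}(A_v\cap A_w)\le\mathbb{P}\big(F_2(v)\cup F_2(w)\subset T_n\big)\le(3/n)^{5h+k(v,w)}.\]
Fix $v$ and sum over $w$, now allowing repeated entries. The sum of $(3/n)^{k(v,w)}$ factors over the $5h$ entries of $w$, and each factor is $5h+(n-5h)\frac3n\le 5h+3$. Thus
\[\mathbb{E}X_n^2\le n^{5h}(3/n)^{5h}(5h+3)^{5h}=(15h+9)^{5h},\]
which is the second half of Theorem~\ref{moments}.

\section{Finishing the proof of Theorem~\ref{main}}\label{secfinish}

By Lemma~\ref{cocycles}, the Cauchy--Schwarz inequality and Theorem~\ref{moments}, for large $n$,
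\[\mathbb{P}(\dim H_1(T_n,\mathbb{F}_2)\ge h)\ge\mathbb{P}(X_n>0)\ge\frac{(\mathbb{E}X_n)^2}{\mathbb{E}X_n^2}\ge\frac{e^{-50h}}{(15h+9)^{5h}}.\]
The second inequality of the theorem holds because $15h+9\le100h$.

The right-hand side of \eqref{rank} is a probability distribution in $k$, and it is $O(2^{-k^2})$. If \eqref{rank} held for every $k$, then $\mathbb{P}(\dim H_1(T_n,\mathbb{F}_2)\ge h)$ would converge, as $n\to\infty$, to a limit of size $O(2^{-h^2})$. For large $h$ this is smaller than the lower bound above, which is $e^{-O(h\log h)}$. \qed

\end{document}
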